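\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\title[Delooping from a single derived destabilization]{Algebraic infinite delooping from a single derived destabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\zed}{\mathbb{Z}}
\newcommand{\field}{\mathbb{F}}
\newcommand{\cala}{\mathscr{A}}
\newcommand{\unst}{\mathscr{U}}
\newcommand{\amod}{\mathcal{M}}
\newcommand{\qm}{\mathcal{QM}}
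\newcommand{\qmgr}{\qm^{\mathrm{gr}}}
\newcommand{\indec}{\mathbf{q}}
\newcommand{\lder}{\mathbb{L}}
\newcommand{\sing}{\mathscr{R}}
\newcommand{\stein}{\mathscr{L}}
\newcommand{\rcx}{\mathfrak{R}}
\newcommand{\qsusp}{\overline{\Sigma}}
\newcommand{\lgth}[1]{^{[#1]}}
\newcommand{\ufilt}{\mathfrak{u}}
\newcommand{\vertic}{\mathfrak{v}}
\newcommand{\hilb}{\mathsf{H}}
\newcommand{\ex}{\mathrm{ex}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\begin{abstract}
Kuhn and McCarty approximate the mod $2$ homology of an infinite loop space using derived functors of destabilization, equipped with Dyer-Lashof operations. Powell constructed a spectral sequence that recovers a bounded-below module $M$ over the Steenrod algebra from these data for all the suspensions of $M$, and asked whether the data for $M$ alone suffice.

We show that they do when $M$ is $(-2)$-connected, which is the best possible connectivity hypothesis. The $E^2$-page is given by derived Dyer-Lashof indecomposables and the $E^1$-page is their Koszul complex. The spectral sequence is constructed at every prime and for every locally finite module, and its abutment is identified in this generality.

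Its filtration is the largest that can be obtained from this input. It has non-trivial differentials of every length, and the input does not determine $M$ up to isomorphism. The method also identifies the filtration in Powell's theorem and removes its boundedness hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

For a connected spectrum $Y$, there are spectral sequences leading in both directions between the mod $2$ homology of $Y$ and that of the space $\Omega^\infty Y$. Those of Kuhn and McCarty \cite{KM} and of Haugseng and Miller \cite{HM} start from $H_*Y$, a right module over the Steenrod algebra $\cala$. Miller's infinite delooping spectral sequence \cite{Miller} starts from the Hopf algebra $H_*\Omega^\infty Y$ with its Dyer-Lashof operations and converges to $H_*Y$. Its input comes from a single space of the spectrum. The aim of this paper is to give an algebraic spectral sequence with the same property.

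The algebraic substitute for $H_*\Omega^\infty Y$ is due to Kuhn and McCarty; we follow the notation of Powell \cite{Powell}. Let $\amod$ be the category of locally finite right $\cala$-modules, let $\Omega^\infty M$ be the largest unstable submodule of $M\in\amod$, and let $\Omega^\infty_j$ be the right derived functors of $\Omega^\infty$. Dyer-Lashof operations act on
\[
H_0\rcx M=\bigoplus_{j\geq 0}\Sigma^{-1}\Omega^\infty_j\Sigma^{1-j}M,
\]
raising the \emph{length} $j$ by one. This makes $H_0\rcx M$ an object of the category $\qmgr$ of length-graded $\cala$-modules $N=\bigoplus_j N\lgth{j}$ with an unstable Dyer-Lashof action satisfying the Nishida relations. For such an $N$, write $\qsusp N=\Sigma(N/Q_0N)$, where $Q_0x=Q^{|x|}x$, and write $\lder_t\indec N$ for the derived Dyer-Lashof indecomposables.

The main theorem of \cite{Powell} provides, for $M$ bounded below, a spectral sequence
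\begin{equation}
\label{eqn:powell}
E^2_{s,t}=\big(\lder_t\indec\, H_0\rcx\Sigma^{-s}M\big)\lgth{-s}\Longrightarrow M .
\end{equation}
This requires $H_0\rcx\Sigma^kM$ for every $k\geq 0$, which amounts to using all the deloopings. As Powell observes, the length zero parts of these objects already have colimit $M$, after desuspension. In \cite[Section 1]{Powell} he asks for a natural spectral sequence with input $H_0\rcx M$ only. He shows that there is none in general, because $H_0\rcx\Sigma^{-2}\cala^*=0$, and leaves open the construction of one with an explicit $E^2$-page for $0$-connected modules. The operations on $H_0\rcx M$ have since been studied by Kuhn \cite{Kuhn}, but we know of no further work on this question. It has the following answer.

\begin{THM}
\label{THM:main}
Let $p=2$ and let $M\in\amod$ be $(-2)$-connected.
\begin{enumerate}
\item
There is a natural second quadrant spectral sequence of $\cala$-modules, in which $d^r$ has $(s,t)$-bidegree $(r-1,-r)$, such that
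\[
E^2_{s,t}=\Sigma^{-s-1}\big(\lder_t\indec\,\qsusp H_0\rcx M\big)\lgth{-s}.
\]
This page vanishes for $t>-s$.
\item
It converges strongly to $M$. One has $E^\infty_{s,t}=0$ for $s\neq -t$ and $E^\infty_{-t,t}\cong\ufilt_tM/\ufilt_{t-1}M$, where $\ufilt_{-1}M=0$ and
\[
\ufilt_tM/\ufilt_{t-1}M=\Sigma^{-1}\Omega^\infty\Sigma\,(M/\ufilt_{t-1}M).
\]
\item
It maps naturally to the spectral sequence \eqref{eqn:powell}, compatibly with the identity of $M$.
\end{enumerate}
\end{THM}

Theorem \ref{THM:main} is a case of a result that has no hypothesis on either the prime or the module. Let $\kappa M$ be the largest submodule of $M$ concentrated in non-negative degrees, and let $\kappa_j$ be the right derived functors of $\kappa$. Set
\begin{align*}
K_jM&:=\im\big\{\Omega^\infty_j\Sigma^{-j}M\rightarrow\Sigma^{-1}\Omega^\infty_j\Sigma^{1-j}M\big\},\\
C_jM&:=\im\big\{\kappa_j\Sigma^{-j}M\rightarrow\Sigma^{-1}\kappa_j\Sigma^{1-j}M\big\}.
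\end{align*}
For $p=2$, the object $K_*M$ is denoted $L_*M$ in \cite{KM}, where it is the module of primitives of the algebraic model for $H_*\Omega^\infty Y$. It is isomorphic to $\qsusp H_0\rcx\Sigma^{-1}M$. The object $C_*M$ plays the part of the homology of a connective cover. Below, $\stein_t$ is the $t$th Steinberg functor (Section \ref{sect:stein}). At odd primes, Dyer-Lashof modules are defined algebraically, by quadratic duality from the Adem relations of $\cala$ (Section \ref{sect:dl}).

\begin{THM}
\label{THM:general}
Let $p$ be any prime and let $M\in\amod$.
\begin{enumerate}
\item
$K_*M$ is naturally a Dyer-Lashof module. For $p=2$, the structure is that of Kuhn and McCarty.
\item
There is a natural second quadrant spectral sequence of $\cala$-modules, in which $d^r$ has bidegree $(r-1,-r)$, such that
\[
E^1_{s,t}=\Sigma^{-s}\stein_tK_{-s-t}M,
\qquad
E^2_{s,t}=\Sigma^{-s}\big(\lder_t\indec\,K_*M\big)\lgth{-s}.
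\]
The differential $d^1$ is the Koszul differential.
\item
In total degree $s+t=-j$, it converges strongly to $\Sigma^jC_jM$. The filtration of $C_0M=\kappa M$ is given by $F_{-1}M=0$ and $F_tM/F_{t-1}M=\Omega^\infty(M/F_{t-1}M)$.
\item
The abutment is $M$, concentrated in total degree zero, if and only if $M$ is $(-1)$-connected.
\end{enumerate}
\end{THM}

Here are some consequences. The second replaces the infinite family of conditions of \cite[Theorem 9.14]{Powell} by a single one, in the connective range.

\begin{COR}
\label{COR:main}
Let $M\in\amod$ be $(-1)$-connected.
\begin{enumerate}
\item
For $t\geq 1$ there is a natural inclusion, bijective for $t=1$:
\[
F_tM/F_{t-1}M\hookrightarrow\Sigma^t\ker\{\stein_tK_0M\rightarrow\stein_{t-1}K_1M\}.
\]
\item
$M$ is unstable if and only if $\stein_1K_0M\rightarrow K_1M$ is injective.
\item
A morphism $f$ of $(-1)$-connected modules is an isomorphism if and only if $K_*f$ is.
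\item
If $p=2$ and $M$ is of finite type, its Hilbert series is
\[
\hilb_M(z)=\sum_{t,j\geq 0}\frac{(-z)^j\,z^{2^t-1}}{\prod_{i=1}^t(1-z^{2^i-1})}\,\hilb_{K_jM}(z^{2^t}).
\]
\end{enumerate}
\end{COR}

One might hope for a wider range in Theorem \ref{THM:main}, for faster convergence, for degeneration, or for a reconstruction of $M$ itself. None of these is possible. The first point below is Powell's observation.

\begin{THM}
\label{THM:sharp}
Let $p=2$. Consider natural spectral sequences whose $E^2$-page factors through $H_0\rcx$ and which converge strongly to $M$, with respect to a filtration $0=W_{-1}M\subset W_0M\subset\cdots$.
\begin{enumerate}
\item
There is none on the category of $(-3)$-connected modules.
\item
Any one on the category of $(-2)$-connected modules has $W_tM\subset\ufilt_tM$.
\item
For every $r\geq 1$, there are finite modules of arbitrarily high connectivity for which $d^r\neq 0$ in Theorem \ref{THM:main}.
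\item
There are non-isomorphic modules $M$, $M'$, of finite type and arbitrarily high connectivity, such that $H_0\rcx M\cong H_0\rcx M'$ in $\qmgr$.
\end{enumerate}
\end{THM}

The proofs use the filtrations $F^a_t=\Sigma^{-a}F_t\Sigma^a$, for all $a\in\zed$, of an injective resolution of $M$. The choice $a=t+1$ turns out to give \eqref{eqn:powell}. This identifies Powell's filtration and removes his boundedness hypothesis (Proposition \ref{prop:powell}). For Theorem \ref{THM:general}, we instead let $a$ decrease with the cohomological degree, as in Deligne's d\'ecalage \cite[Section 1.3]{Deligne}. The main point is that the resulting $E^1$-page can still be calculated (Proposition \ref{prop:E1}).

Several ingredients have antecedents. Filtering $\cala$-modules in this context goes back to Miller \cite{Miller}, as does the Koszul complex, and Powell mentions Miller's filtration as a possible approach to his question. Decompositions of admissible sequences like those in Proposition \ref{prop:key} are used in \cite[Section 10.2]{Powell} to calculate with graded vector spaces. The Dyer-Lashof operations arise here as connecting morphisms, which should be compared with Kuhn's description of them by extensions \cite{Kuhn}.

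\section{Preliminaries}
\label{sect:prelim}

\subsection{Recollections on $\cala$-modules}

Until Section \ref{sect:two}, $p$ is any prime, $\field=\field_p$ and $\cala$ is the mod $p$ Steenrod algebra. Operations act on the right and lower degrees. We write $|x\theta|$ for $|x|-|\theta|$, even if $x\theta=0$. The suspension $\Sigma$ shifts the grading and introduces no signs. A module is $c$-connected if it vanishes in degrees $\leq c$.

\begin{nota}
For $e\in\nat$, set $\theta_e:=Sq^e$ if $p=2$. If $p$ is odd, set $\theta_e:=\beta^\epsilon P^i$, where $e=2i+\epsilon$ and $\epsilon\in\{0,1\}$. In particular $\theta_0=1$.
\end{nota}

The subcategory $\unst\subset\amod$ of unstable modules is defined by the condition that $x\theta_e=0$ whenever $e>|x\theta_e|$. The modules $K_jM$ are unstable, being quotients of unstable modules.

A module is \emph{cofree} if it is a direct sum of modules $\Sigma^m\cala^*$. Since $\amod$ is the category of $\cala^*$-comodules, cofree modules are injective, and the coaction embeds $M$ in the cofree module $M\otimes\cala^*$. A \emph{resolution} of $M$ will mean a resolution $X=(X^0\stackrel{d}{\rightarrow}X^1\rightarrow\cdots)$ by cofree modules.

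\begin{lem}
\label{lem:connective}
One has $C_0M=\kappa M$. If $M$ is $(-1)$-connected, then
\begin{enumerate}
\item
$M$ has a resolution with $X^j$ concentrated in degrees $\geq j$, and of finite type if $M$ is;
\item
$C_0M=M$ and $C_jM=0$ for $j>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion holds because $\kappa M\subset\Sigma^{-1}\kappa\Sigma M$. If $N$ is concentrated in degrees $\geq j$, the cokernel of $N\rightarrow N\otimes\cala^*$ is concentrated in degrees $\geq j+1$; this gives (1). For such a resolution, $\kappa\Sigma^{1-j}X^i=\Sigma^{1-j}X^i$ when $i\geq j-1$. Hence $\kappa_j\Sigma^{1-j}M=0$ for $j>0$.
\end{proof}

\subsection{Admissible monomials}

\begin{nota}
For a sequence $I=(e_1,\ldots,e_t)\in\nat^t$, of length $l(I)=t$, set $\theta_I:=\theta_{e_1}\cdots\theta_{e_t}$ and
\[
\ex_i(I):=e_i-\sum_{k>i}|\theta_{e_k}|,
\qquad
\mu(I):=\min_{1\leq i\leq t}\big(\ex_i(I)+t-i\big),
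\]
with $\mu(\emptyset)=\infty$. Sequences of the same length are ordered lexicographically, reading from the right.
\end{nota}

The sequence $I$ is \emph{admissible} if $\ex_1(I)\geq\cdots\geq\ex_t(I)$, that is, if $e_i\geq e_{i+1}+|\theta_{e_{i+1}}|$ for $i<t$. In this case $\mu(I)=e_t$. This is the usual notion, except that trailing zeros are allowed. Thus the admissible sequences, taken up to trailing zeros, index a basis of $\cala$ \cite{SE}. For a concatenation, one has
\begin{equation}
\label{eqn:concat}
\mu(II')=\min\big\{\mu(I)-|\theta_{I'}|+l(I'),\ \mu(I')\big\}.
\end{equation}

\begin{lem}
\label{lem:adem}
If $(e,f)\in\nat^2$ is not admissible, then $\theta_e\theta_f$ is a linear combination of monomials $\theta_{e'}\theta_{f'}$ of the same degree such that
\[
e-|\theta_f|<f'<f\leq e'-|\theta_{f'}|.
\]
\end{lem}

\begin{proof}
For $p=2$, the Adem relation is $Sq^eSq^f=\sum_l\binom{f-l-1}{e-2l}Sq^{e+f-l}Sq^l$. For $p$ odd, it is obtained by multiplying one of the following on the left by $\beta^\epsilon$:
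\begin{align*}
P^iP^k&=\sum_l\pm\tbinom{(p-1)(k-l)-1}{i-pl}P^{i+k-l}P^l&&(i<pk),\\
P^i\beta P^k&=\sum_l\pm\tbinom{(p-1)(k-l)}{i-pl}\beta P^{i+k-l}P^l\\
&\qquad+\sum_l\pm\tbinom{(p-1)(k-l)-1}{i-pl-1}P^{i+k-l}\beta P^l&&(i\leq pk).
\end{align*}
The terms beginning with $\beta$ disappear when $\epsilon=1$. A term with coefficient $\binom{u}{v}$ occurs only if $0\leq v\leq u$. In each case, $v\geq 0$ gives $f'<f\leq e'-|\theta_{f'}|$, and $v\leq u$ gives $e-|\theta_f|<f'$.
\end{proof}

\begin{lem}
\label{lem:rewrite}
For $I\in\nat^t$, the monomial $\theta_I$ is a linear combination of monomials $\theta_{I'}$ with $I'\in\nat^t$ admissible, $I'\leq I$ and $\mu(I')\geq\mu(I)$.
\end{lem}

\begin{proof}
Suppose that $(e_i,e_{i+1})$ is not admissible, and apply Lemma \ref{lem:adem} to this pair. Each resulting sequence $I'$ satisfies $I'<I$ and
\[
\ex_i(I)<\ex_{i+1}(I')<\ex_i(I'),
\]
while $\ex_k(I')=\ex_k(I)$ for $k\neq i,i+1$. Hence $\mu(I')\geq\mu(I)$. There are finitely many sequences of given length and degree, so the process terminates.
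\end{proof}

\section{The instability filtrations and the Steinberg functors}
\label{sect:stein}

This section describes the filtrations $F^a_t$ by equations and calculates their subquotients on cofree modules.

\subsection{The filtrations}

\begin{defn}
For a graded vector space $V$, $a\in\zed$ and $t\in\nat$, let
\[
T^a_tV:=\bigoplus_{n\in\zed}\ \bigoplus_{I\in\nat^t,\ \mu(I)>n+a}w_I\otimes V_n,
\]
where $w_I$ is a symbol of degree $|\theta_I|$. Let $S^a_tV\subset T^a_tV$ be the sum over $n$ of the spaces of elements $\sum w_I\otimes v_I$, with $v_I\in V_n$, such that
\[
\sum c_I\theta_I=0\ \Longrightarrow\ \sum c_Iv_I=0 .
\]
Here $c_I\in\field$ and the sums are over the $I\in\nat^t$ with $\mu(I)>n+a$.
\end{defn}

By Lemma \ref{lem:rewrite}, projection to the admissible coordinates is an isomorphism
\begin{equation}
\label{eqn:basis}
S^a_tV\cong\bigoplus_{n\in\zed}\ \bigoplus_{\substack{I\in\nat^t\text{ admissible}\\ \mu(I)>n+a}}w_I\otimes V_n .
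\end{equation}
Thus $S^a_t$ is exact and commutes with direct sums. Omitting coordinates gives a surjection $S^a_t\twoheadrightarrow S^{a+1}_t$. The functor $S^a_0$ is the identity, $S^a_1=T^a_1$, and $S^a_t=\Sigma^{-a}S^0_t\Sigma^a$. By \eqref{eqn:concat}, for $t\geq 1$ one has $T^a_t=T^{a-1}_{t-1}T^a_1$, and this restricts to an inclusion $S^a_t\subset S^{a-1}_{t-1}S^a_1$.

\begin{defn}
For $M\in\amod$, define a natural map of graded vector spaces
\[
\delta^a_t:M\rightarrow S^a_tM,
\qquad
\delta^a_tx:=\sum_{I\in\nat^t,\ \mu(I)>|x\theta_I|+a}w_I\otimes x\theta_I .
\]
For $t\geq -1$, set $F^a_tM:=\ker\delta^a_{t+1}$ and $F_tM:=F^0_tM$.
\end{defn}

The sum is finite because $M$ is locally finite. By \eqref{eqn:basis}, membership of $F^a_tM$ can be tested on admissible sequences. The surjection $S^a_t\twoheadrightarrow S^{a+1}_t$ carries $\delta^a_t$ to $\delta^{a+1}_t$, so that $F^a_tM\subset F^{a+1}_tM$. Moreover $F^a_{-1}M=0$, $F^a_tM=\Sigma^{-a}F_t\Sigma^aM$ and
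\begin{equation}
\label{eqn:iterate}
\delta^a_t=S^{a-1}_{t-1}(\delta^a_1)\circ\delta^{a-1}_{t-1}.
\end{equation}

\begin{prop}
\label{prop:filtration}
Let $M\in\amod$, $a\in\zed$ and $t\in\nat$.
\begin{enumerate}
\item
$F^a_0M=\Sigma^{-a}\Omega^\infty\Sigma^aM$.
\item
$F^a_tM$ is a submodule containing $F^a_{t-1}M$, and
\[
F^a_tM/F^a_{t-1}M=F^a_0(M/F^a_{t-1}M)=F^{a-t}_0(M/F^a_{t-1}M).
\]
\item
$F^a_tM\subset\Sigma^{-a}\kappa\Sigma^aM$, with equality in degrees $\leq t-a$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), it suffices to check that $F^a_0M$ is a submodule. Let $x\in F^a_0M$ and $f>|x\theta_e\theta_f|+a$. The operation $\theta_e\theta_f$ is a combination of monomials $\theta_{e'}\theta_{f'}$ with $e'\geq f+|\theta_{f'}|$; this is trivial if $(e,f)$ is admissible, and is Lemma \ref{lem:adem} otherwise. Then $e'>|x\theta_{e'}|+a$, so that $x\theta_e\theta_f=0$.

For (2), let $t\geq 1$ and assume inductively that $F^a_{t-1}M$ is a submodule. Write $\bar x$ for the class of $x$ in the quotient $\overline{M}$. Suppose first that $\bar x\in F^a_0\overline{M}$. Let $(e)I$ be admissible of length $t+1$, with last entry greater than $|x\theta_e\theta_I|+a$. Admissibility gives $e>|x\theta_e|+a$. Hence $x\theta_e\in F^a_{t-1}M$ and $x\theta_e\theta_I=0$. This shows that $x\in F^a_tM$.

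Now suppose that $x\in F^a_tM$ and $e>|x\theta_e|+a-t$. If $I\in\nat^t$ satisfies $\mu(I)>|x\theta_e\theta_I|+a$, then $\mu((e)I)$ satisfies the same inequality, by \eqref{eqn:concat}. Hence $x\theta_e\in F^a_{t-1}M$. This shows that $\bar x\in F^{a-t}_0\overline{M}\subset F^a_0\overline{M}$, which proves (2).

The inclusion in (3) follows from (1) and (2). Suppose that $x\in\Sigma^{-a}\kappa\Sigma^aM$ does not lie in $F^a_tM$. Then $x\theta_I\neq 0$ for an admissible $I\in\nat^{t+1}$ with last entry greater than $|x\theta_I|+a\geq 0$. All entries of $I$ are positive, so $|x|\geq t+1-a$.
\end{proof}

\subsection{The case of cofree modules}

Both values of $b$ in the next result will be needed.

\begin{prop}
\label{prop:key}
Let $a\in\zed$, $b\in\{a,a+1\}$ and $t\in\nat$.
\begin{enumerate}
\item
For $M\in\amod$, one has $F^b_tM=(\delta^a_t)^{-1}(S^a_tF^b_0M)$.
\item
For $J$ cofree, there is a natural short exact sequence
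\[
0\rightarrow F^a_{t-1}J\rightarrow F^b_tJ\stackrel{\delta^a_t}{\longrightarrow}S^a_tF^b_0J\rightarrow 0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
We may assume that $t\geq 1$. The condition $\delta^a_tx\in S^a_tF^b_0M$ says that $x\theta_I\theta_f=0$ whenever $I\in\nat^t$ and $f\in\nat$ satisfy
\[
\mu(I)>n+|\theta_f|+a\quad\text{and}\quad f>n+b,\qquad\text{where } n=|x\theta_I\theta_f|.
\]
Since $b\leq a+1$, these inequalities imply that $\mu(I(f))>n+b$. Since $b\geq a$, they hold for every admissible $I(f)$ with $f>n+b$. This proves (1).

For (2), only surjectivity remains to be proved. We may take $J=\Sigma^m\cala^*$, the dual of the free left module $P=\cala\iota$ with $|\iota|=m$. Every non-zero submodule of $J$ contains the class of degree $m$. So, if $m+b<0$, then $F^b_0J=0$ and there is nothing to prove. Assume that $m+b\geq 0$.

The submodule $F^b_{t-1}J$ is the annihilator of
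\[
B_t:=\langle\theta_Iy\mid y\in P,\ I\in\nat^t,\ \mu(I)>|y|+b\rangle .
\]
By Lemma \ref{lem:rewrite}, admissible $I$ suffice here. These have positive entries, so $B_t$ vanishes in degrees $<m+t$. Extend admissible sequences by zeros as required, and let $B'_t\subset B_t$ be the span of the basis elements $\theta_{I'}\iota$ with $I'$ admissible and $\ex_t(I')>m+b$. Note that $B'_{t+1}\subset B'_t$.

We claim that $B_t=B'_t$. The space $B_t$ is spanned by the elements $\theta_I\theta_{I'}\iota$, where $I\in\nat^t$ and $I'$ are admissible and $\ex_t(II')>m+b$. If $\ex_1(I')\leq m+b$, then $II'$ is admissible and the element lies in $B'_t$. Otherwise $\theta_{I'}\iota=\theta_fy$ with $f>|y|+b$. Then $\mu(I(f))>|y|+b$, by \eqref{eqn:concat}, and the element lies in $B_{t+1}$. Thus $B_t\subset B'_t+B_{t+1}$, and the claim follows in each degree by descending induction on $t$.

By the claim for $t=1$ and \eqref{eqn:basis}, the dual of $S^a_tF^b_0J$ has a basis indexed by the pairs of admissible sequences $(I,I')$ with
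\[
l(I)=t,\qquad\ex_t(II')>m+a,\qquad\ex_1(I')\leq m+b .
\]
The transpose of $\delta^a_t$ sends this basis element to $\theta_{II'}\iota\in P/B_{t+1}$. Since $m+a+1\geq m+b$, the sequence $II'$ is admissible, and $\ex_{t+1}(II')\leq m+b$. The images are therefore distinct members of a basis of $P/B_{t+1}$. The transpose is injective, so $\delta^a_t$ is surjective.
\end{proof}

\subsection{The Steinberg functors}

\begin{prop}
\label{prop:stein}
Let $t\in\nat$.
\begin{enumerate}
\item
There is a unique natural $\cala$-module structure on $S^0_tV$, for $V\in\Sigma^{-1}\unst$, such that $\delta^0_t:F^1_tM\rightarrow S^0_tF^1_0M$ is $\cala$-linear for all $M\in\amod$.
\item
The exact functor $\stein_t:=\Sigma^{-t}S^0_t:\Sigma^{-1}\unst\rightarrow\amod$ sends $\unst$ to $\unst$.
\item
For $V\in\unst$ and $t\geq 1$, the inclusion $S^0_tV\subset S^{-1}_{t-1}S^0_1V$ gives an $\cala$-linear inclusion $\stein_tV\subset\stein_{t-1}\stein_1V$.
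\end{enumerate}
\end{prop}

We call $\stein_t$ the $t$th \emph{Steinberg functor}. The identity $S^a_t=\Sigma^{t-a}\stein_t\Sigma^a$ makes $S^a_tV$ an $\cala$-module whenever $\Sigma^{a+1}V$ is unstable, and the maps $\delta^a_t:F^b_tM\rightarrow S^a_tF^b_0M$ of Proposition \ref{prop:key} are then $\cala$-linear.

\begin{proof}
For $V=F^1_0J$ with $J$ cofree, the structure is forced by the isomorphism $F^1_tJ/F^0_{t-1}J\cong S^0_tV$. It is natural for morphisms of cofree modules. A general $V\in\Sigma^{-1}\unst$, with resolution $X$, is the kernel of $F^1_0X^0\rightarrow F^1_0X^1$. By exactness, $S^0_tV$ is a submodule of $S^0_tF^1_0X^0$. Morphisms extend to resolutions, so this structure is natural and independent of $X$. Linearity of $\delta^0_t$ for a general $M$ follows on embedding $M$ in a cofree module.

For (2) and (3), we may take $V=F^0_0J$ with $J$ cofree. Then $S^0_tV\cong F^0_tJ/F^0_{t-1}J$, which lies in $\Sigma^t\unst$ by Proposition \ref{prop:filtration}. The same proposition gives $F^0_tJ/V=F^0_{t-1}(J/V)$. By \eqref{eqn:iterate}, the composite of the surjection $F^0_tJ\rightarrow S^0_tV$ with the inclusion in (3) is
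\[
F^0_tJ\rightarrow F^0_{t-1}(J/V)\xrightarrow{\delta^{-1}_{t-1}}S^{-1}_{t-1}F^0_0(J/V)\cong S^{-1}_{t-1}S^0_1V .
\]
This composite is $\cala$-linear, which proves (3).
\end{proof}

\section{Dyer-Lashof actions and the Koszul complex}
\label{sect:dl}

The following definition applies at all primes. Lemma \ref{lem:compare} shows that it gives the usual notion for $p=2$.

\begin{defn}
A \emph{Dyer-Lashof module} $N$ is a sequence of unstable modules $N\lgth{j}$, $j\in\nat$, with $\cala$-linear maps $\alpha:\stein_1N\lgth{j}\rightarrow N\lgth{j+1}$ such that $\alpha\circ\stein_1\alpha$ vanishes on $\stein_2N\lgth{j}$.
\end{defn}

\begin{rem}
The symbol $w_e$ gives an operation of degree $|\theta_e|-1$ on classes of degree less than $e$. For $p$ odd, $w_{2i+1}$ and $w_{2i}$ thus have the degrees and the instability ranges of $Q^i$ and $\beta Q^i$. No comparison with the topologically defined operations is used or asserted at odd primes.
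\end{rem}

The free Dyer-Lashof module on $V$ is $\sing V=\bigoplus_s\sing_sV$, where
\[
\sing_s:=(\stein_1)^s\Big/\sum_{i=1}^{s-1}(\stein_1)^{i-1}\stein_2(\stein_1)^{s-i-1}
\]
raises length by $s$. Let $\indec N$ be the cokernel of $\alpha$. As in \cite[Section 4.1]{Powell}, $\lder_*\indec N$ is the homology of the bar complex $\indec\sing^{\bullet+1}N$. This has $t$th term $\sing^tN$, and is quasi-isomorphic to its reduced subcomplex, with terms $(\bigoplus_{s>0}\sing_s)^tN$.

All faces but the last vanish on $\stein_tN\subset(\sing_1)^tN$. These submodules therefore form a subcomplex, the \emph{Koszul complex}. Up to sign, its differential is
\begin{equation}
\label{eqn:koszul}
\stein_tN\lgth{j}\subset\stein_{t-1}\stein_1N\lgth{j}\xrightarrow{\stein_{t-1}\alpha}\stein_{t-1}N\lgth{j+1}.
\end{equation}

For $p=2$, the next result is contained in \cite[Corollary 5.38]{Powell}, following \cite{Miller}. The proof below is Priddy's argument \cite{Priddy}, in the form that uses a basis adapted to the spaces of relations (cf.\ \cite{PP}).

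\begin{prop}
\label{prop:koszul}
For a Dyer-Lashof module $N$, the homology of the Koszul complex at $\stein_tN\lgth{j}$ is $(\lder_t\indec N)\lgth{t+j}$.
\end{prop}

\begin{proof}
We show that the inclusion in the reduced bar complex is a quasi-isomorphism. Filtering $N$ by length reduces to the case $\alpha=0$. The question is then one of graded vector spaces, so we may take $N=\Sigma^n\field$, with $n\geq 0$, in length zero.

Fix a length $s\geq 1$. Set $W=(\stein_1)^sN$ and $W_i=(\stein_1)^{i-1}\stein_2(\stein_1)^{s-i-1}N$. The reduced bar complex in length $s$ is
\[
\bigoplus_{P\subset\{1,\ldots,s-1\}}W\Big/\sum_{i\in P}W_i,
\]
with $P$ in homological degree $s-|P|$. Its differential is the signed sum of the projections.

The space $W$ is of finite type, with basis the $w_I$ for $I\in\nat^s$ with $\mu(I)>n$. Cut such an $I$ into maximal admissible blocks, of lengths $t_1,\ldots,t_k$. Applying \eqref{eqn:basis} to each block gives an element $b_I\in\stein_{t_1}\cdots\stein_{t_k}N\subset W$. By Lemma \ref{lem:rewrite}, $b_I-w_I$ is a combination of the $w_{I'}$ with $I'>I$. Hence the $b_I$ form a basis of $W$.

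If $(e_i,e_{i+1})$ is admissible, then $b_I\in W_i$. By \eqref{eqn:basis}, the number of such $I$ in each degree is the dimension of $W_i$, so these elements span $W_i$. The complex therefore splits as a direct sum indexed by $I$. The summand for $I$ is the augmented cochain complex of the simplex whose vertices are the non-admissible positions of $I$. It is acyclic unless $I$ is admissible, and the $b_I$ with $I$ admissible span $\stein_sN$.
\end{proof}

\section{The infinite delooping spectral sequence}
\label{sect:ss}

Throughout this section, $M\in\amod$ is arbitrary and $X$ is a resolution of $M$.

\subsection{Construction of the spectral sequence}

\begin{defn}
For $t\geq -1$, let $G_tX\subset X$ be the subcomplex with terms
\[
G_tX^j:=\{x\in F^{-j}_tX^j\mid dx\in F^{-j-1}_tX^{j+1}\}.
\]
Set $G_\infty X:=\bigcup_tG_tX$ and $U:=G_0X$.
\end{defn}

This is an increasing filtration by complexes of $\cala$-modules, with $G_{-1}X=0$. Its spectral sequence is indexed by
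\[
E^1_{s,t}:=H^{-s-t}(G_tX/G_{t-1}X),
\]
so that $d^r$ has bidegree $(r-1,-r)$.

\begin{lem}
\label{lem:abutment}
One has $H^jU\cong\Sigma^jK_jM$, $H^j(G_\infty X)\cong\Sigma^jC_jM$ and $H^0(G_tX)=F_tM$. For $t\geq 0$, the complexes $G_tX$ and $G_\infty X$ agree in internal degrees $\leq t$.
\end{lem}

\begin{proof}
The $j$-cocycles of $G_tX$ are those of $F^{-j}_tX$. Such a cocycle is a coboundary in $G_tX$ if and only if it lies in $dF^{1-j}_tX^{j-1}$. Hence
\[
H^j(G_tX)\cong\im\{H^jF^{-j}_tX\rightarrow H^jF^{1-j}_tX\},
\]
and likewise for the union over $t$. The assertions now follow from Proposition \ref{prop:filtration}.
\end{proof}

\subsection{The $E^1$-page}

\begin{lem}
\label{lem:lift}
The module $G_tX^j$ is the inverse image of $S^{-j-1}_tU^j$ under $\delta^{-j-1}_t$, and $\delta^{-j-1}_t:G_tX^j\rightarrow S^{-j-1}_tU^j$ is surjective.
\end{lem}

\begin{proof}
Put $a=-j-1$. Apply Proposition \ref{prop:key}(1) to $X^j$ with $b=a+1$, and to $X^{j+1}$ with $b=a$. This shows that $x\in G_tX^j$ if and only if
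\[
\delta^a_tx\in S^a_tF^{a+1}_0X^j
\quad\text{and}\quad
S^a_t(d)(\delta^a_tx)\in S^a_tF^a_0X^{j+1}.
\]
Since $S^a_t$ is exact, this is equivalent to $\delta^a_tx\in S^a_tU^j$. Surjectivity follows from Proposition \ref{prop:key}(2), since $U^j\subset F^{a+1}_0X^j$.
\end{proof}

The elements of $G_tX^j$ that are cocycles modulo $G_{t-1}X$ form the submodule
\[
Z^j_t:=\{x\in F^{-j}_tX^j\mid dx\in F^{-j-1}_{t-1}X^{j+1}\}.
\]
In particular, $Z^j_0$ is the module of $j$-cocycles of $U$.

\begin{prop}
\label{prop:E1}
The map $\delta^{-j}_t$ sends $Z^j_t$ onto $S^{-j}_tZ^j_0$. The resulting map $\phi:Z^j_t\rightarrow S^{-j}_tH^jU$ induces an isomorphism of $\cala$-modules
\[
H^j(G_tX/G_{t-1}X)\cong S^{-j}_tH^jU=\Sigma^{t+j}\stein_tK_jM .
\]
\end{prop}

\begin{proof}
An element $x\in G_tX^j$ lies in $Z^j_t$ if and only if $\delta^{-j-1}_tdx=0$, that is, if and only if $\delta^{-j-1}_tx\in S^{-j-1}_tZ^j_0$. By Lemma \ref{lem:lift}, $\delta^{-j-1}_t$ sends $Z^j_t$ onto $S^{-j-1}_tZ^j_0$. Composing with $S^{-j-1}_t\twoheadrightarrow S^{-j}_t$ gives the first assertion. Thus $\phi$ is surjective. It is $\cala$-linear by Proposition \ref{prop:stein}.

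It remains to show that
\[
\ker\phi=G_{t-1}X^j+dG_tX^{j-1}.
\]
By exactness, $\phi(x)=0$ if and only if $\delta^{-j}_tx\in S^{-j}_t(dU^{j-1})$. Lemma \ref{lem:lift}, applied in cohomological degree $j-1$, gives
\[
S^{-j}_t(dU^{j-1})=\delta^{-j}_t(dG_tX^{j-1}).
\]
So $\ker\phi$ is the sum of $dG_tX^{j-1}$ and $Z^j_t\cap\ker\delta^{-j}_t$. The latter is $Z^j_t\cap F^{-j}_{t-1}X^j$, which is $G_{t-1}X^j$ by definition.
\end{proof}

For $t=1$, the differential $d^1:S^{-j}_1H^jU\rightarrow H^{j+1}U$ desuspends to a morphism
\[
\alpha:\stein_1K_jM\rightarrow K_{j+1}M .
\]

\begin{prop}
\label{prop:d1}
The maps $\alpha$ make $K_*M$ a Dyer-Lashof module, and $d^1$ is the $(t+j)$-fold suspension of the Koszul differential \eqref{eqn:koszul}.
\end{prop}

\begin{proof}
Let $t\geq 1$ and $x\in Z^j_t$, so that $d^1\phi(x)=\phi(dx)$. Write $\delta^{-j-1}_{t-1}x=\sum w_I\otimes y_I$. By \eqref{eqn:iterate} and naturality,
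\[
\delta^{-j}_tx=\sum w_I\otimes\delta^{-j}_1y_I,
\qquad
\delta^{-j-1}_{t-1}dx=\sum w_I\otimes dy_I .
\]
These elements represent $\phi(x)$ and $\phi(dx)$ respectively. The first lies in $S^{-j}_tZ^j_0$, so that $y_I\in F^{-j}_1X^j$, by Proposition \ref{prop:key}(1). The second lies in $S^{-j-1}_{t-1}Z^{j+1}_0$, so that $dy_I\in F^{-j-1}_0X^{j+1}$. Hence $y_I\in Z^j_1$, and the class of $dy_I$ in $H^{j+1}U$ is $d^1\phi(y_I)$.

This shows that $d^1$ is given by the formula \eqref{eqn:koszul}. For $t=2$, the identity $d^1d^1=0$ then says that $\alpha\circ\stein_1\alpha$ vanishes on $\stein_2K_jM$.
\end{proof}

\subsection{Convergence and consequences}

\begin{proof}[Proof of Theorem \ref{THM:general}]
The pages $E^1$ and $E^2$ are identified by Propositions \ref{prop:E1}, \ref{prop:d1} and \ref{prop:koszul}. By Lemma \ref{lem:abutment}, the filtration of $G_\infty X$ is finite in each internal degree, so the spectral sequence converges strongly to $H^j(G_\infty X)=\Sigma^jC_jM$. The filtration for $j=0$ is described by Lemma \ref{lem:abutment} and Proposition \ref{prop:filtration}. Part (4) follows from Lemma \ref{lem:connective}.

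A morphism $f$ of $\amod$ lifts to the resolutions, and any lift preserves the filtrations. The induced maps on $E^1$ and on the abutment are the suspensions of $\stein_tK_jf$ and $C_jf$. They do not depend on the lift, so neither do the maps on later pages. Hence the spectral sequence, including $\alpha$, is natural and independent of $X$.

The comparison with the operations of Kuhn and McCarty is Proposition \ref{prop:KM} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{COR:main}]
No differential enters $E^r_{-t,t}$, and $d^r$ vanishes on $E^r_{-1,1}$ for $r\geq 2$. This gives (1). So the injectivity in (2) is equivalent to $F_1M=F_0M$. By Proposition \ref{prop:filtration}, this is equivalent to $F_tM=F_0M$ for all $t\geq 0$, hence to $M=F_0M$. Part (3) follows from naturality and strong convergence.

For (4), take a resolution as in Lemma \ref{lem:connective}. It is finite-dimensional in each internal degree, so that taking Euler characteristics gives
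\[
\hilb_M(z)=\sum_{t,j}(-z)^j\,\hilb_{S^0_tK_jM}(z).
\]
An admissible sequence of length $t\geq 1$ with last entry greater than $n\geq 0$ is uniquely the sum of $(n+1)(2^{t-1},\ldots,2,1)$ and an $\nat$-linear combination of the sequences $(2^{i-1},\ldots,2,1,0,\ldots,0)$, $1\leq i\leq t$. The formula now follows from \eqref{eqn:basis}.
\end{proof}

\section{The functor $H_0\rcx$ and the prime two}
\label{sect:two}

From now on, $p=2$. This section relates the preceding constructions to those of \cite{KM} and \cite{Powell}.

\subsection{Recollections on the Singer complex}

Let $\qm$ be the analogue of $\qmgr$ without length grading. The following results will be used. Primes distinguish the functors of these papers from those defined above.

\begin{enumerate}
\item[(a)]
The free functor $\sing'=\bigoplus_s\sing'_s:\amod\rightarrow\qm$ is exact. It is generated by $\sing'_1V=\bigoplus_{i\geq n}Q^i\otimes V_n$, subject to quadratic relations. The functor $\stein'_t\subset(\sing'_1)^t$ is the intersection of the kernels of the $t-1$ maps induced by $\sing'_1\sing'_1\rightarrow\sing'_2$. For $t\geq 1$, the space $\stein'_t\Sigma^n\field$ has a basis indexed by the admissible sequences $I$ of length $t$ with last entry greater than $n$, in degree $n+\sum_i e_i-t$ \cite[Section 5.1, Proposition 5.21]{Powell}.
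\item[(b)]
The formula $\partial x=\sum_{e\geq 0}Q^{e-1}\sigma(xSq^e)$, where $\sigma$ denotes suspension, defines a natural $\cala$-linear map $M\rightarrow\sing'_1\Sigma M$. Its extension $\partial:\sing'M\rightarrow\sing'\Sigma M$ in $\qm$ has square zero and commutes with the suspension map $\epsilon:\Sigma\sing'\rightarrow\sing'\Sigma$. For $a\in\zed$, the resulting cochain complex $R^aM$, with terms
\[
R^a_kM:=\Sigma^{1-a}\sing'_k\Sigma^{a+k-1}M,
\]
has $k$th cohomology $\Sigma^{-a}\Omega^\infty_k\Sigma^aM$ \cite[Theorem 1.16, Lemma 4.20]{KM}.
\item[(c)]
By definition, $(H_0\rcx M)\lgth{j}=\Sigma^{-j}H^jR^{1-j}M$. The Dyer-Lashof action is induced by the multiplication maps $m:\Sigma^{1-a}\sing'_1\Sigma^aR^{a+1}_k\rightarrow R^a_{k+1}$, which commute with $\partial$. The map $\epsilon$ induces a monomorphism $\qsusp H_0\rcx\Sigma^{-1}M\hookrightarrow H_0\rcx M$ in $\qmgr$ \cite[Theorem 8.1]{Powell}.
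\end{enumerate}

\begin{lem}
\label{lem:compare}
For $V\in\Sigma^{-1}\unst$, the assignment $w_I\otimes v\mapsto\sigma^tQ^{e_1-1}\cdots Q^{e_t-1}v$ induces a natural isomorphism of $\cala$-modules $\stein_tV\cong\stein'_tV$.
\end{lem}

\begin{proof}
For $v\neq 0$, the monomial $Q^{e_1-1}\cdots Q^{e_t-1}v$ is non-zero in $(\sing'_1)^tV$ exactly when $\mu(I)>|v|$. So the assignment embeds $T^0_t$ in $\Sigma^t(\sing'_1)^t$. It carries $\delta^0_t$ to the $t$-fold iterate of $\partial$. By (b), this iterate is $\cala$-linear and takes values in $\Sigma^t\stein'_t$.

Embed $V$ in a cofree module $J$. By Proposition \ref{prop:key}, $S^0_tV$ is the image under $\delta^0_t$ of a submodule of $F^1_tJ$. The embedding therefore restricts to an $\cala$-linear injection of $\stein_tV$ in $\stein'_tJ\cap(\sing'_1)^tV=\stein'_tV$. Surjectivity depends only on the underlying graded vector space of $V$. For $V=\Sigma^n\field$ with $n\geq -1$, it follows by comparing \eqref{eqn:basis} with (a).
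\end{proof}

The cases $t=1,2$ show that $\sing=\sing'$ on unstable modules. Thus Dyer-Lashof modules are the $\cala$-unstable objects of $\qmgr$ concentrated in non-negative length, and the two definitions of $\lder_*\indec$ agree on them.

Let $X$ be a resolution of $M$. By (b) and the exactness of $R^a$, there are quasi-isomorphisms
\begin{equation}
\label{eqn:zigzag}
R^aM\rightarrow\Tot R^aX\leftarrow F^a_0X .
\end{equation}
They are compatible with $\epsilon:R^a\rightarrow R^{a+1}$ and the inclusion $F^a_0\subset F^{a+1}_0$.

\begin{prop}
\label{prop:KM}
For $M\in\amod$, there is a natural isomorphism $K_*M\cong\qsusp H_0\rcx\Sigma^{-1}M$ in $\qmgr$.
\end{prop}

\begin{proof}
By (c) and \eqref{eqn:zigzag}, the $j$-fold suspension of the length $j$ part of either side is the image of $H^jR^{-j}M\rightarrow H^jR^{1-j}M$. It remains to check that $\alpha$ is the restriction of the action on $H_0\rcx M$.

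Let $x\in Z^j_1$. The element $\delta^{-j}_1x\in S^{-j}_1Z^j_0$ is a cocycle of $\Sigma^{1+j}\sing'_1\Sigma^{-j}\Tot R^{1-j}X$ that represents $\phi(x)$. In $\Tot R^{-j}X$, the coboundary of $x\in R^{-j}_0X^j$ is $dx+m(\delta^{-j}_1x)$. Hence $m$ sends $\phi(x)$ to the class of $dx$, which is $d^1\phi(x)$.
\end{proof}

\subsection{Comparison with Powell's spectral sequence}

The spectral sequence \eqref{eqn:powell} is constructed in \cite[Section 9.1]{Powell} from the bicomplex with $(s,t)$-term $((\sing')^{t+1}\Sigma^{-s}M)\lgth{-s}$, filtered by $t$. Its differentials are $\partial$ and the bar differential of $\sing'\Sigma^{-s}M$. Projection to the $(0,0)$-term identifies the abutment with $M$, and the resulting filtration is written $\vertic_tM$. The bicomplex is defined for all $M\in\amod$; we totalize it using direct sums.

\begin{prop}
\label{prop:powell}
Let $M\in\amod$, not necessarily bounded below, and let $X$ be a resolution. From the $E^2$-page on, \eqref{eqn:powell} is isomorphic to the spectral sequence of the filtration $(F^{t+1}_tX)_t$ of $X$. It converges strongly to $M$, and $\vertic_tM=F^{t+1}_tM$.
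\end{prop}

\begin{proof}
The filtration of $X$ is exhaustive, because $F^{t+1}_0X\subset F^{t+1}_tX$ and $X$ is locally finite. It starts at zero, so its spectral sequence converges strongly to $M$, filtered by $F^{t+1}_tM$. By Proposition \ref{prop:key}, $\delta^t_t$ identifies the $t$th subquotient of $X$ with $\stein_t\Sigma^tF^{t+1}_0X$.

Let $D(M)$ be the total complex of the sub-bicomplex formed by the Koszul complexes, with terms
\[
\stein'_t\sing'_k\Sigma^{t+k}M=\stein'_t\Sigma^tR^{t+1}_kM .
\]
On $E^1$, its inclusion induces the inclusion of the Koszul complex of $H_0\rcx\Sigma^{-s}M$ in the bar complex, in length $-s$. This is a quasi-isomorphism for objects of non-negative length concentrated in degrees $\geq -1$ \cite[Theorem 5.34, Corollary 5.38]{Powell}, so in particular here.

Now consider the filtered maps
\[
D(M)\rightarrow\Tot D(X)\stackrel{\psi}{\longleftarrow}X,
\qquad
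\psi(x):=\sum_{t\geq 0}\delta^t_tx .
\]
The sum is finite, since the kernels $F^t_{t-1}X$ exhaust $X$. The map $\psi$ is a chain map, because the image of $\delta^t_tx$ under $\partial$ cancels the image of $\delta^{t+1}_{t+1}x$ under the Koszul differential, by \eqref{eqn:iterate}. On the $t$th subquotients, the two maps are obtained by applying the exact functor $\stein'_t\Sigma^t$ to \eqref{eqn:zigzag} with $a=t+1$. So both are isomorphisms on $E^1$.

All these filtrations are exhaustive and start at zero, so the maps identify the filtered abutments. For $x\in M$, the cycle $\psi(x)$ lies in $D(M)$ and has $(0,0)$-component $x$. Hence the identification is the identity of $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Apply Theorem \ref{THM:general} to the $(-1)$-connected module $\Sigma M$ and desuspend. Proposition \ref{prop:KM} identifies the $E^2$-page, which vanishes for $t>-s$ because $E^1$ does. The filtration is $\Sigma^{-1}F_t\Sigma M=F^1_tM$, which equals $\ufilt_tM$ by Proposition \ref{prop:filtration}. Part (3) follows from Proposition \ref{prop:powell} and the inclusions $\Sigma^{-1}G_t\Sigma X\subset F^1_tX\subset F^{t+1}_tX$.
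\end{proof}

\section{Examples and optimality}
\label{sect:examples}

This section proves Theorem \ref{THM:sharp}. We use that $(H_0\rcx M)\lgth{0}=F^1_0M$, and that $H_0\rcx J$ is concentrated in length zero if $J$ is cofree.

\subsection{The range and the filtration}

\begin{proof}[Proof of Theorem \ref{THM:sharp}, parts (1) and (2)]
The map $0\rightarrow\Sigma^{-2}\cala^*$ of $(-3)$-connected modules induces an isomorphism on $H_0\rcx$. It would induce an isomorphism on $E^2$, hence on the abutments, which is absurd. This proves (1).

For (2), a morphism $f$ with $H_0\rcx f=0$ induces the same map on $E^2$ as the zero morphism, hence also on $E^\infty$. It therefore sends $W_t$ to $W_{t-1}$. Set $J_0:=M$ and $J_{k+1}:=(J_k/F^1_0J_k)\otimes\cala^*$, and let $f_k:J_k\rightarrow J_{k+1}$ be the projection followed by the coaction. These modules are $(-2)$-connected. Since $J_{k+1}$ is cofree and $f_k$ has kernel $F^1_0J_k$, one has $H_0\rcx f_k=0$. So $f_t\cdots f_0$ annihilates $W_tM$. By Proposition \ref{prop:filtration}(2) and induction on $t$, the kernel of this composite is $F^1_tM=\ufilt_tM$.
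\end{proof}

\subsection{Truncations of $\Sigma^n\cala^*$}

Part (3) of Theorem \ref{THM:sharp} follows by desuspension from the next result, whose proof is valid at all primes.

\begin{prop}
For $n\geq 0$ and $r\geq 1$, there is a finite submodule $M\subset\Sigma^n\cala^*$ such that $d^r:E^r_{-r,r}\rightarrow E^r_{-1,0}$ is non-zero in the spectral sequence of Theorem \ref{THM:general}.
\end{prop}

\begin{proof}
Let $J=\Sigma^n\cala^*$. By Proposition \ref{prop:key}, $F_rJ/F_{r-1}J\cong S^0_rF_0J$ is non-zero. Choose a homogeneous $x\in J\setminus F_{r-1}J$ of least degree. Then $|x|>n$, and $x\in F_rJ$ by Proposition \ref{prop:filtration}(2). Let $M\subset F_{r-1}J$ be the part of $J$ in degrees $<|x|$, and choose a resolution with $X^0=J$.

The element $dx$ has positive degree and is annihilated by all operations of positive degree. So it lies in $F^{-1}_0X^1$. Thus $x\in G_rX^0$ and $dx\in Z^1_0$. It follows that $x$ survives to $E^r$ and that $d^r[x]$ is the class of $dx$ in
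\[
E^r_{-1,0}=Z^1_0\big/(Z^1_0\cap dG_{r-1}X^0).
\]
If $dx=dy$ with $y\in G_{r-1}X^0\subset F_{r-1}J$, then $x\in y+M\subset F_{r-1}J$, a contradiction.
\end{proof}

\subsection{Two modules with the same derived destabilization}

\begin{nota}
Let $A_m:=(\Sigma^m\cala/\cala Sq^1)^*$. Right multiplication by $Sq^1$ gives short exact sequences
\begin{equation}
\label{eqn:bockstein}
0\rightarrow A_m\rightarrow\Sigma^m\cala^*\rightarrow A_{m+1}\rightarrow 0 .
\end{equation}
\end{nota}

\begin{lem}
\label{lem:HZ}
For $m\geq 1$, the object $H_0\rcx A_m$ is concentrated in length zero.
\end{lem}

\begin{proof}
Splicing the sequences \eqref{eqn:bockstein} gives a resolution with $X^j=\Sigma^{m+j}\cala^*$. Let $F(k)$ be the free unstable left module on a class $\iota_k$ of degree $k$. For $j\geq 1$, the module $\Omega^\infty_j\Sigma^{1-j}A_m$ is dual to the middle homology of
\[
F(m+2)\rightarrow F(m+1)\rightarrow F(m),\qquad\iota_{k+1}\mapsto Sq^1\iota_k .
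\]
The module $F(k)$ has as basis the admissible monomials of excess at most $k$. For $k\geq 1$, the map $F(k+1)\rightarrow F(k)$ annihilates those ending in $Sq^1$. It sends the others bijectively to the basis elements of $F(k)$ ending in $Sq^1$. So the sequence is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:sharp}, part (4)]
Let $n\geq 0$, choose $i$ with $2^i>n+1$, and set $m:=n+2^i-1$. Since $Sq^{2^i}$ is indecomposable, there is a module $B$ with basis $u$, $v$ in degrees $n$, $m+1$ such that $vSq^{2^i}=u$. The choice of $i$ gives $F^1_0B=\langle u\rangle$. Let $g:B\rightarrow A_{m+1}$ send $v$ to the bottom class. By Lemma \ref{lem:HZ}, $H_0\rcx g=0$.

Pull back \eqref{eqn:bockstein} along $g$ to obtain an extension
\[
0\rightarrow A_m\rightarrow M\rightarrow B\rightarrow 0,
\]
and set $M':=A_m\oplus B$. Both modules are of finite type and $(n-1)$-connected. The operation $Sq^1$ is non-zero on $M_{m+1}$ and zero on $M'_{m+1}$, so they are not isomorphic.

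Now use the natural long exact sequence for $H_0\rcx$ \cite[Proposition 7.8]{Powell}. The connecting morphism out of $H_0\rcx B$ factors through $H_0\rcx g$, so
\[
H_0\rcx A_m\rightarrow H_0\rcx M\rightarrow H_0\rcx B\rightarrow 0
\]
is exact. By Lemma \ref{lem:HZ} and the left exactness of $F^1_0$, the object $H_0\rcx A_m$ is the kernel of $H_0\rcx\Sigma^m\cala^*\rightarrow H_0\rcx A_{m+1}$. The map $H_0\rcx M\rightarrow H_0\rcx\Sigma^m\cala^*$ lands in this kernel, again because $H_0\rcx g=0$. It provides a retraction of $H_0\rcx A_m\rightarrow H_0\rcx M$ in $\qmgr$. Therefore
\[
H_0\rcx M\cong H_0\rcx A_m\oplus H_0\rcx B\cong H_0\rcx M' .\qedhere
\]
\end{proof}

\end{document}
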